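\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pe}{\mathbf{Pe}}
\newcommand{\Ca}{\mathbf C}
\newcommand{\Ma}{\mathbf M}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\smallskip}

\begin{document}
\title{Finite time blow-up for the Hele-Shaw-Cahn-Hilliard system\\ with unmatched densities}
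\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Hele-Shaw-Cahn-Hilliard system of Lee, Lowengrub and Goodman for a binary fluid in a porous medium or a Hele-Shaw cell. Wang and Zhang proved that, when the two components have the same density, smooth periodic solutions are global in dimension two. We prove that this fails for every nonzero density contrast. In dimensions two and three, for any smooth positive viscosity and any smooth free energy density, there are smooth periodic data for which the density and the velocity blow up in finite time, while the concentration stays bounded in $C^1$. If the density ratio is large, the initial concentration can be taken in the physical range $(0,1)$. The singularities are asymptotically self-similar and occur at infinitely many different rates. We also show that in dimension two a singularity can form only through the density. The profiles are found by a matching argument near a singular steady state.
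\end{abstract}

\section{Introduction}

Flows of two fluids through a porous medium or between two close plates arise in oil recovery, in groundwater hydrology and in experiments on viscous fingering. In most of these situations the fluids differ in density as well as in viscosity.

The classical description separates the fluids by a sharp interface. With surface tension it is locally well-posed \cite{ES}, but it loses its meaning when the interface pinches off; see \cite{CENV} for an analysis of this event in a lubrication model. Phase field models \cite{AMW} spread the interface over a thin layer, and are meant to carry the flow through such events. It is therefore a basic question whether their own solutions remain smooth.

The phase field model considered here is due to Lee, Lowengrub and Goodman \cite[(2.18)--(2.21)]{LLG}; see also \cite[Section 2.3]{DGL}. Without gravity, this Hele-Shaw-Cahn-Hilliard system reads
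\begin{equation}\label{LLG}
\left\{
\begin{aligned}
&\na\cdot u=\frac{\alpha}{\Pe}\Delta\mu,\\
&\rho(c_t+u\cdot\na c)=\frac1{\Pe}\Delta\mu,\\
&u=-\frac1{12\eta(c)}\Big(\na p+\frac{\Ca}{\Ma}\na\cdot(\rho\na c\otimes\na c)\Big),\\
&\mu=f_0'(c)-\frac{\Ca}{\rho}\na\cdot(\rho\na c)+\Ma\alpha p,\qquad c(x,0)=c_0(x).
\end{aligned}
\right.
\end{equation}
Here $c$ is the mass concentration of the first fluid, $u$ the mass-averaged velocity, $p$ the pressure and $\mu$ the chemical potential. The P\'eclet, Cahn and Mach numbers $\Pe,\Ca,\Ma$ are positive constants. The density of the mixture is given in terms of the densities $\rho_1,\rho_2>0$ of the components by
\begin{equation}\label{rho}
\frac1\rho=\frac c{\rho_1}+\frac{1-c}{\rho_2},\qquad \alpha=\frac1{\rho_1}-\frac1{\rho_2}.
\end{equation}
On the viscosity and the free energy density we assume only that
\begin{equation}\label{hyp}
\eta,f_0\in C^\infty(\R),\qquad \eta>0.
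\end{equation}
This includes the quartic double well potentials. We work on the torus $\T^d=\R^d/\Z^d$, $d=2,3$. If $\rho_1\ne\rho_2$, we label the fluids so that $\rho_1<\rho_2$. Then
\[
\rho=\frac1{\alpha(c-c_*)},\qquad c_*=-\frac{\rho_1}{\rho_2-\rho_1}<0 .
\]
By a smooth solution we mean one with $c>c_*$, so that the density is positive and finite.

Most of the analysis so far concerns the Boussinesq approximation $\rho\equiv1$, $\alpha=0$. For that system Wang and Zhang \cite{WZ} proved that smooth solutions on $\T^d$ are global if $d=2$. For $d=3$ they proved local existence, and continuation as long as $\int\|\na c\|_{L^\infty}^4dt$ is finite. Weak solutions were constructed in \cite{FW}, the long time behavior was studied in \cite{WW}, and logarithmic potentials were treated in \cite{GGW,G}. For unmatched densities, global weak solutions are known for two models that differ from \eqref{LLG}: one with a solenoidal velocity \cite{DGL}, and one based on the volume fraction with a logarithmic potential \cite{HS}. System \eqref{LLG} descends from the Navier-Stokes-Cahn-Hilliard model of Lowengrub and Truskinovsky \cite{LT}. For that model Abels obtained local strong solutions \cite{A12}, and global weak solutions after a modification of the free energy \cite{A09}. To our knowledge, it has not been decided in either dimension whether smooth solutions of \eqref{LLG} are global when $\rho_1\neq\rho_2$.

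The purpose of this paper is to show that they need not be. Our main result is Theorem \ref{main}. Let $d=2$ or $3$, let $\rho_1\ne\rho_2$, and let all other coefficients be arbitrary. For each $\beta$ in a sequence decreasing to $\frac12$, we construct a smooth solution on $\T^d\times[0,T^*)$ with
\[
\rho(x,t)\simeq\big(|x|+(T^*-t)^{\frac1{4-2\beta}}\big)^{-2\beta},\qquad
\|u(t)\|_{L^\infty}\to\infty,\qquad \sup_{t<T^*}\|c(t)\|_{C^1}<\infty .
\]
When the density ratio is large, the data can be chosen with $0<c_0<1$. Thus neither the two dimensional theorem nor the continuation criterion of \cite{WZ} extends to any nonzero density contrast. Theorem \ref{criterion} complements this: in dimension two, a smooth solution can break down only if $\rho$ or $1/\rho$ becomes unbounded.

The scope of the result should be stated plainly. At the singular point $c$ reaches the value $c_*$, which lies outside $[0,1]$, although it is close to $0$ for a large density ratio. So this singularity is excluded by a singular potential that confines $c$ to $[0,1]$. We make no claim that it is stable. The three dimensional problem with matched densities remains open.

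The mechanism is as follows. The gradient energy $\int\rho|\na c|^2$ is a multiple of $\int|\na v|^2$ with $v=\rho^{-1/2}$, so infinite density at a point costs only finite energy. At leading order, steady states solve $\Delta v=\mathrm{const}\cdot v^{-3}$. This equation has the singular solution $|x|^{1/2}$, and its regular radial solutions oscillate around it, as in Joseph and Lundgren \cite{JL}. We attach a small copy of a regular steady state to a perturbation of the singular one. This way of producing self-similar profiles comes from the supercritical heat equation \cite{T,BQ,CRS} and the harmonic map flow \cite{BB}. In our fourth order problem the exponent $\beta$ is itself unknown, and the required transversality is read off from a Mellin--Barnes integral. To pass from a profile to a true solution we adjust finitely many unstable modes. This is also a known strategy; see \cite{CRS}.

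In Section 2 we eliminate the pressure and reduce \eqref{LLG} to a scalar equation with a nonlocal drift. The profiles are constructed in Section 3, and the linearized equation is solved in Section 4. Section 5 contains the blow-up theorem, and Section 6 the two dimensional criterion. The Appendix collects standard estimates and the Mellin--Barnes computation.

\section{Elimination of the pressure}

In this section we rewrite \eqref{LLG} in a form adapted to large densities. Let $\Pi=\na\Delta^{-1}\na\cdot$ be the projection onto gradients, and $\PP=I-\Pi$. For $s\ge0$ put
\begin{gather*}
\Lambda(s)=12\Ma\alpha^2\eta(c_*+s)+\Pe,\qquad \vartheta=\frac{\Pe}{\Lambda(0)},\qquad a(s)=\frac{\Lambda(0)}{\Lambda(s)},\\
\tilde a(s)=a(s)-sa'(s),\qquad b(s)=\frac1{\Ca}\int_0^1f_0''(c_*+s\tau^2)\tau^3d\tau .
\end{gather*}
Note that $a(0)=\tilde a(0)=1$ and $0<\vartheta a<1$.

\begin{proposition}\label{reduce}
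Let $\ve>0$ and write $c=c_*+\ve v^2$, $v=e^q$. After a linear change of the time variable, smooth solutions of \eqref{LLG} correspond to smooth solutions of
\begin{align}
&q_t+\vartheta\tilde a\,w\cdot\na q+\tfrac12e^{2q}\,\na\cdot\big(a(\na\Xi+4\Xi\na q)\big)=0,\qquad \Xi=\Delta q+|\na q|^2-b,\label{q}\\
&w-\vartheta\PP(aw)=-2\PP G(q),\qquad G(q)=\tilde a\,e^{2q}\,\Xi\,\na q,\label{w}
\end{align}
where $a,\tilde a,b$ are evaluated at $\ve e^{2q}$. The rescaled velocity is
\begin{equation}\label{u}
u=a\big(\vartheta w-e^{2q}(\na\Xi+4\Xi\na q)\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $1/\rho=\alpha(c-c_*)$, the first two equations of \eqref{LLG} are equivalent to
\[
\rho_t+\na\cdot(\rho u)=0,\qquad \alpha\na\mu=\Pe\,\Pi u .
\]
Let $\mu_0=f_0'(c)-\Ca\rho^{-1}\na\cdot(\rho\na c)$ and $\psi=f_0(c)+\frac{\Ca}2|\na c|^2-\mu_0/(\alpha\rho)$. Differentiation gives
\[
\alpha^{-1}\na\mu_0-\Ca\,\na\cdot(\rho\na c\otimes\na c)=-\rho\na\psi .
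\]
As $p=(\mu-\mu_0)/(\Ma\alpha)$, Darcy's law becomes $(12\Ma\alpha^2\eta+\Pe\,\Pi)u=-\alpha^2\rho\na\psi$. Substituting $c=c_*+\ve v^2$, we find
\[
\psi=f_0(c_*)+2\Ca\ve^2\Psi,\qquad \Psi=v^3\Delta v-v^4b=v^4\Xi .
\]
Multiply $t$ and divide $u$ by $2\Ca\alpha\ve/\Lambda(0)$. We obtain
\begin{equation}\label{grad}
(v^{-2})_t+\na\cdot(v^{-2}u)=0,\qquad (a^{-1}-\vartheta\PP)u=-v^{-2}\na\Psi .
\end{equation}
With $w=\PP u$, the second equation is \eqref{u}. Apply $\PP$ to it and use
\[
\PP(av^{-2}\na\Psi)=-\PP\big(\Psi\na(av^{-2})\big),\qquad \na(av^{-2})=-2\tilde av^{-2}\na q .
\]
This gives \eqref{w}. Since $\na\cdot w=0$, the first equation of \eqref{grad} is \eqref{q}. All steps can be reversed, and $\mu,p$ are recovered up to an additive function of time.
\end{proof}

We write $W^{4,1}_p$ for the space of functions with $q_t$ and $\na^jq$, $j\le4$, in $L^p$ of space-time.

\begin{proposition}\label{unique}
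A solution $q\in W^{4,1}_8(\T^d\times(t_0,t_1))$ of \eqref{q}--\eqref{w} is smooth on $\T^d\times(t_0,t_1]$. Two smooth solutions with the same initial value coincide.
\end{proposition}

\begin{proof}
Equation \eqref{w} is the uniformly elliptic problem
\begin{equation}\label{darcy}
(1-\vartheta a)w+\na\pi=-2G(q),\qquad \na\cdot w=0 .
\end{equation}
So $w$ has the Sobolev regularity of $G(q)$, which contains only two derivatives of $q$. Equation \eqref{q} has principal part $q_t+\frac12ae^{2q}\Delta^2q$, and $\na^jq$ is bounded and continuous for $j\le3$. Difference quotients and Lemma \ref{Lp} therefore give one more space derivative at each step. The time derivatives then follow from the equations.

For uniqueness, write \eqref{grad} as
\[
(v^{-2})_t=\na\cdot(\mathcal M(v)\na\Psi),\qquad \mathcal M(v)=v^{-2}(a^{-1}-\vartheta\PP)^{-1}v^{-2}.
\]
On compact time intervals $\mathcal M(v)$ is bounded and uniformly positive on $L^2$. Let $v,\tilde v$ be smooth solutions, $z=v-\tilde v$ and $\Phi=v^3\Delta z$. Then $\na(\Psi-\tilde\Psi)=\na\Phi+O(|z|+|\na z|)$. By the resolvent identity, $\|(\mathcal M(v)-\mathcal M(\tilde v))\na\tilde\Psi\|_{L^2}\le C\|z\|_{L^2}$. Testing the difference of the equations with $\Phi$ and with $-v^3z$ gives
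\[
\frac d{dt}\|\na z\|_{L^2}^2+C^{-1}\|\na\Phi\|_{L^2}^2\le C\|z\|_{H^1}^2,\qquad
\frac d{dt}\|z\|_{L^2}^2\le C\|z\|_{H^1}\big(\|\na\Phi\|_{L^2}+\|z\|_{H^1}\big).
\]
Gronwall's inequality yields $z=0$.
\end{proof}

\section{Self-similar profiles}

Where $v$ is small and varies on a small scale, \eqref{q}--\eqref{w} is close to the \emph{limit system} obtained by setting $a=\tilde a=1$ and $b=0$. For radial $q$ the field $G(q)$ is a gradient, so $w=0$, and the limit system reduces to
\begin{equation}\label{limit}
(v^{-2})_t=\na\cdot\big(v^{-4}\na(v^3\Delta v)\big).
\end{equation}
For $t<0$ let
\[
\kappa=4-2\beta,\qquad \ell(t)=(\kappa|t|)^{1/\kappa},\qquad r=|y|,\qquad D=r\partial_r .
\]
Then $v=\ell^\beta V(x/\ell)$, with $V$ radial, solves \eqref{limit} if and only if
\begin{equation}\label{profile}
2\Big(\beta-\frac{DV}V\Big)V^{-2}=\na\cdot(V^{-4}\na\Psi),\qquad \Psi=V^3\Delta V .
\end{equation}

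\begin{theorem}\label{profiles}
Let $d=2$ or $3$. There is a sequence of exponents $\beta\in(\frac12,\frac35)$, converging to $\frac12$, for each of which \eqref{profile} has a smooth positive radial solution on $\R^d$ with
\begin{equation}\label{Vbounds}
V\simeq\langle r\rangle^\beta,\qquad |\beta-DV/V|\le C\langle r\rangle^{-\kappa},\qquad |\na^j\log V|\le C\langle r\rangle^{-j}\quad(1\le j\le4).
\end{equation}
The function $\Psi$ is not constant.
\end{theorem}

\begin{proof}
\step{1}{Reduction to an autonomous system.}
In the variables
\[
X=\frac{DV}V,\qquad Y=\frac{r^2\Delta V}V,\qquad N=\frac{\Psi'}{rV^2},\qquad Z=\frac{r^4}{V^2},
\]
equation \eqref{profile} becomes
\begin{equation}\label{sys}
\begin{aligned}
DX&=Y-X^2-(d-2)X, &\qquad DY&=(2-4X)Y+ZN,\\
DN&=(2X-d)N+2(\beta-X), & DZ&=(4-2X)Z .
\end{aligned}
\end{equation}
Put
\[
\gamma=\frac{2d-3}4,\qquad \nu=\frac{d-1}2,\qquad \delta=\beta-\frac12,\qquad \bx=\Big(X-\frac12,\,Y-\gamma,\,N\Big).
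\]
For $\delta=0$, the solution $\bx=0$ corresponds to $V=r^{1/2}$. While $\bx$ is small we may use $\zeta=Z^{1/3}$ as the independent variable. For $\zeta\le1$ and small $\delta$,
\begin{equation}\label{near}
\zeta\partial_\zeta\bx=B\bx+\zeta^3x_3\mathbf e_2+2\delta\mathbf e_3+O(|\bx|^2+\delta^2),\qquad
B=\begin{pmatrix}-2\nu&1&0\\-4\gamma&0&0\\-2&0&-2\nu\end{pmatrix}.
\end{equation}
The eigenvalues of $B$ are $-2\nu$ and
\[
s_{1,2}=-\nu\pm i\tau_0,\qquad \tau_0=\sqrt{4\gamma-\nu^2}>0 .
\]
Indeed $\tau_0^2=3/4$ for $d=2$, and $\tau_0^2=2$ for $d=3$.

Consider the linear part of \eqref{near}. Eliminating $x_2$ and $x_3$, we see that $x=x_1$ satisfies
\begin{equation}\label{lin}
Q(\zeta\partial_\zeta)x+2\zeta^3(x-\delta)=0,\qquad Q(s)=(s-s_0)(s-s_1)(s-s_2),\qquad s_0=4-d .
\end{equation}
The eigenvalues of $B$ have negative real parts, and no two of them differ by a real number. By the method of Frobenius, there are an invertible matrix $S(\zeta^3)$ and a vector $\mathbf g(\zeta^3)$, entire in $\zeta^3$ and with $S(0)=I$, such that the substitution
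\begin{equation}\label{sub}
\bx=S(\zeta^3)\xi+\delta\,\mathbf g(\zeta^3),\qquad \xi=\xi_0\mathbf v_0+\mathrm{Re}(\xi_1\mathbf v_1),
\end{equation}
turns the linear part into $\zeta\partial_\zeta\xi=B\xi$. Here $\mathbf v_0,\mathbf v_1$ are eigenvectors for $-2\nu$ and $s_1$, and $\xi_0\in\R$, $\xi_1\in\mathbf C$.

We use $(A_0,A_1)=(\xi_0,\xi_1)|_{\zeta=1}$ as coordinates on the section $Z=1$. With suitably normalized eigenvectors, the solution of \eqref{lin} with these coordinates is
\begin{equation}\label{frob}
x=A_0\zeta^{s_0}(1+\cdots)+\mathrm{Re}\big(A_1\zeta^{s_1}(1+\cdots)\big)+\delta\,(0+\cdots),
\end{equation}
where the dots denote power series in $\zeta^3$ without constant term.

\step{2}{Solutions that are regular at the origin.}
For $\lambda\ge0$ consider the radial problem
\[
\Delta V=\Psi V^{-3},\quad \Psi'=\lambda^3rV^2N,\quad
N=\frac{2V^2}{r^d}\int_0^r(\beta-X)V^{-2}s^{d-1}ds,\quad V(0)=\Psi(0)=1,
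\]
with $X=DV/V$. By the contraction principle it has a unique regular solution near $r=0$. This solution depends continuously on $(\lambda,\beta)$, and it is smooth on a ball by elliptic regularity. It solves \eqref{sys} with $Z=\lambda^3r^4/V^2$. For $\lambda>0$, the function $\lambda^{-3/2}V$ solves \eqref{profile}. Its $\Psi$ is not constant, because $N(0)=2\beta/d\neq0$.

If $\lambda=\delta=0$, then $\Delta V=V^{-3}$, and $W=r^{-1/2}V$ satisfies
\[
D^2W+(d-1)DW+\gamma W=W^{-3}.
\]
This is a damped oscillator in a strictly convex confining potential. Hence $W\to\gamma^{-1/4}$ and $DW\to0$ as $r\to\infty$. It follows that $(X,Y)\to(\frac12,\gamma)$, and then that $N\to0$. We call this solution the limit orbit.

We claim that there is a complex number $A_*\ne0$ with the following property. As $\lambda\to0$ with $\delta=O(\lambda^\nu)$, the regular solution reaches $Z=1$ at a point with coordinates
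\begin{equation}\label{inner}
A_0=o(\lambda^\nu),\qquad A_1=A_*\lambda^{-s_1}+o(\lambda^\nu).
\end{equation}
This point depends continuously on $(\lambda,\delta)$.

Fix $r_0$ so large that $\bx(r_0)$ is small on the limit orbit. For small $(\lambda,\delta)$ it is still small, and $\zeta_0=\zeta(r_0)=(k+o(1))\lambda$ with a constant $k>0$. By \eqref{near} and \eqref{sub},
\[
\zeta\partial_\zeta\xi=B\xi+O(|\xi|^2+\delta^2)\qquad(\zeta_0\le\zeta\le1).
\]
Duhamel's formula and a continuity argument show that $\xi$ stays small. Since $|\delta|\le C\zeta_0^\nu$, they also give $|\xi|\le C(\zeta_0/\zeta)^\nu$. The nonlinear term is thus $O((\zeta_0/\zeta)^{2\nu})$. Therefore $\xi_0(1)=O(\lambda^{2\nu}|\log\lambda|)$, and
\[
\zeta_0^{s_1}\xi_1(1)=\xi_1(\zeta_0)+\int_0^{|\log\zeta_0|}e^{-s_1\tau}\,O(e^{-2\nu\tau})\,d\tau,\qquad \tau=\log(\zeta/\zeta_0).
\]
By continuous dependence and dominated convergence, the right side tends to $\lim_{\tau\to\infty}e^{-s_1\tau}\xi_1(\tau)$, computed on the limit orbit.

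On that orbit $(x_1,x_2)$ solves a closed planar system and is not the equilibrium. Moreover $|\xi_1|\simeq|(x_1,x_2)|$. Hence $\partial_\tau\xi_1=s_1\xi_1+O(|\xi_1|^2)$ with $\xi_1\ne0$, and the limit is nonzero. This proves \eqref{inner}.

\step{3}{Solutions with power growth at infinity.}
Eliminating $Y$ and $N$ from \eqref{sys} gives
\begin{equation}\label{third}
(D+d-4)(D+4X-2)\big(DX+X^2+(d-2)X\big)+2Z(X-\beta)=0 .
\end{equation}
Apart from $D^3X$, every monomial in the first term contains at most two derivatives. So $\bw=(X-\beta,\ \zeta^{-1}DX,\ \zeta^{-2}D^2X)$ satisfies
\begin{equation}\label{far}
\frac{4-2X}3\,\partial_\zeta\bw=B_\infty\bw+\zeta^{-1}\mathbf H(\bw,\zeta^{-1},\beta),\qquad
B_\infty=\begin{pmatrix}0&1&0\\0&0&1\\-2&0&0\end{pmatrix}.
\end{equation}
Here $\mathbf H$ is a polynomial, and $\mathbf H(0,\zeta^{-1},\beta)=O(|\delta|\zeta^{-2})$.

The matrix $B_\infty$ has one negative eigenvalue and two with positive real part. Consider $\partial_\zeta-B_\infty$ on $[\zeta_1,\infty)$, from the space with norm $\sup\zeta^3(|\bw|+|\partial_\zeta\bw|)$ to the space with norm $\sup\zeta^3|\bw|$. It is onto, its kernel is one dimensional, and it has a right inverse bounded uniformly in $\zeta_1\ge1$. The linearization of \eqref{far} in $\bw$ at $(\bw,\delta)=(0,0)$ differs from it by $O(\zeta_1^{-1})$.

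Fix $\zeta_1$ large. By the implicit function theorem, the small solutions $(\bw,\delta)$ in this space form a two dimensional $C^1$ manifold. Its tangent plane at the origin consists of the solutions $(x,\delta)$ of \eqref{lin} that have the same decay.

Lemma \ref{mellin} provides a basis of this plane. The first basis vector has $\delta=0$ and $A_0\ne0$. The second has $\delta\ne0$, $A_0=0$ and $A_1\neq0$. Continuing the solutions back to $\zeta=1$, we conclude that near the origin the manifold is a $C^1$ graph
\begin{equation}\label{outer}
A_1=k_0A_0+k_1\delta+o(|A_0|+|\delta|),\qquad k_1\ne0 .
\end{equation}

\step{4}{Matching.}
Let $\lambda=\exp(-(2\pi n+\theta)/\tau_0)$ and $\delta=m\lambda^\nu$, with $n\in\mathbf N$ and $(\theta,m)\in\R^2$. By \eqref{inner}, the regular solution lies on the graph \eqref{outer} exactly when
\[
A_*e^{i\theta}-k_1m=E_n(\theta,m),
\]
where $E_n$ is continuous and tends to zero locally uniformly as $n\to\infty$. The left side, as a map from $\R^2$ to $\mathbf C$, has a nondegenerate zero with $m=|A_*/k_1|>0$. By Brouwer degree the equation has a solution near this zero for all large $n$. Its $\delta$ is positive and tends to zero with $1/n$.

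For this solution $X$ stays close to $\frac12$ when $\zeta\ge1$, so it is defined for all $r$. Also $\bw=O(\zeta^{-3})$. Thus $X-\beta=O(Z^{-1})$, and $DX$ and $D^2X$ are bounded. By \eqref{third}, so is $D^3X$. Since $Z$ grows at least like a power of $r$, integrating $D\log V=X$ gives $V\simeq r^\beta$ and $Z\simeq r^\kappa$ for large $r$. This proves \eqref{Vbounds}.
\end{proof}

\section{The linearized problem}

In this section we construct a right inverse for the linearized operator. No initial value is prescribed, and this freedom absorbs the unstable modes.

Fix a profile from Theorem \ref{profiles} and a number $\vartheta\in[0,1)$. Put
\[
q_*=\log\big(\ell^\beta V(x/\ell)\big),\qquad \sigma=|x|+\ell(t).
\]
By \eqref{Vbounds}, $e^{q_*}\simeq\sigma^\beta$, $|\partial_tq_*|\le C\sigma^{-\kappa}$, and $|\na^jq_*|\le C\sigma^{-j}$ for $1\le j\le4$. The linearization of the limit system at $q_*$ is $\cP_*=\partial_t+\cL+\cT$, where
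\begin{equation}\label{ops}
\cL\phi=\tfrac12e^{2q_*}\Delta^2\phi+\sum_{j\le3}b_j\cdot\na^j\phi,\qquad
\cT\phi=-\frac{2\vartheta}{1-\vartheta}\,\na q_*\cdot\PP(\cG\phi).
\end{equation}
Here $\cG$ is the linearization of $G$, and
\begin{equation}\label{coef}
|b_j|\le C\sigma^{j-\kappa},\qquad |\na b_3|\le C\sigma^{2-\kappa},\qquad
|\cG\phi|\le C\sigma^{2\beta-3}\sum_{j\le2}\sigma^j|\na^j\phi| .
\end{equation}
The operator $\cP_*$ is homogeneous under $(x,t)\mapsto(\lambda x,\lambda^\kappa t)$.

For $\omega\in(0,\frac14)$ define
\begin{gather*}
|f|_p=\Big(\iint|\sigma^{-\omega}f|^p\frac{dx\,dt}{\sigma^{d+\kappa}}\Big)^{1/p},\qquad |f|_*=|f|_2+|f|_8,\qquad \|f\|_{\cY}=|\sigma^\kappa f|_*,\\
\|\phi\|_{\cX}=\|\phi_t\|_{\cY}+\sum_{j\le4}|\sigma^j\na^j\phi|_*+\sum_{j\le3}\sup\sigma^{j-\omega}|\na^j\phi| .
\end{gather*}
We use these norms on $\R^d\times(-\infty,0)$ and on $\T^d\times(-T,0)$, identifying $\T^d$ with $[-\frac12,\frac12]^d$. For $2\le p\le8$ we have $0<p(3-2\beta-\omega)-\kappa<dp$. So Lemma \ref{CZ}, applied at each time, gives on both domains
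\begin{equation}\label{Pbound}
|\sigma^{3-2\beta}\PP F|_p\le C|\sigma^{3-2\beta}F|_p\qquad(2\le p\le8).
\end{equation}

\begin{proposition}\label{whole}
There are $\omega\in(0,\frac14)$ and a bounded linear map $f\mapsto\phi$ from $\cY$ to $\cX$ such that $\cP_*\phi=f$ on $\R^d\times(-\infty,0)$.
\end{proposition}

\begin{proof}
\step{1}{The evolution over one dyadic interval.}
Define $t_n$ by $\ell(t_n)=2^{-n}$, $n\in\Z$. Let
\[
m_t=(\ell^2+|x|^2)^{-(2d+1)/4},\qquad H=L^2(\R^d;m_{t_0}dx),\qquad \|\phi\|_t^2=\ell^{1/2}\int|\phi|^2m_t\,dx .
\]
Then $\|\phi\|_t=\|\phi(\ell\,\cdot)\|_H$.

Let $t\in[t_0,t_1]$. Since $0<\frac32-2\beta<2d$, Lemma \ref{CZ} and \eqref{coef} give
\begin{equation}\label{TH}
\|\jx^{2-\beta}\cT\phi\|_H\le C\sum_{j\le2}\|\jx^{\beta-2+j}\na^j\phi\|_H
\le C\|\jx^\beta\na^2\phi\|_H+C\|\jx^{\beta-2}\phi\|_H .
\end{equation}
Multiply $\cP_*\phi=f$ by $\phi m_t$. Integrate by parts twice in the leading term and once in the term with $b_3$. Use \eqref{coef}, \eqref{TH}, interpolation and $|\partial_tm_t|\le C\jx^{-2}m_t$. This yields
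\begin{equation}\label{energy}
\frac d{dt}\int|\phi|^2m_t\,dx+C^{-1}\|\jx^\beta\na^2\phi\|_H^2\le C\|\jx^{-1}\phi\|_H^2+C\|f\|_H\|\phi\|_H .
\end{equation}
The same computation gives G\aa rding's inequality. By Lions' theorem, the Cauchy problem on $[t_0,t_1]$ is well-posed in $H$.

For $f=0$, define $U:H\to H$ by $U\phi(\cdot,t_0)=\phi(\cdot/2,t_1)$. By \eqref{energy},
\[
\|U\phi(t_0)\|_H^2\le2^{-1/2}\|\phi(t_0)\|_H^2+C\int_{t_0}^{t_1}\|\jx^{-1}\phi\|_H^2\,dt .
\]
If $\phi(t_0)$ tends weakly to zero in $H$, the last integral tends to zero. This follows from the Aubin--Lions lemma on bounded sets and the decay of $\jx^{-1}$. So the essential norm of $U$ is at most $2^{-1/4}$, and its spectrum in $|z|>2^{-1/4}$ is discrete. We choose $\omega\in(0,\frac14)$ so that the circle $|z|=2^{-\omega}$ does not meet the spectrum.

\step{2}{A solution in weighted $L^2$.}
By scaling, $\phi_n=\phi(2^{-n}\cdot,t_n)$ must satisfy $\phi_{n+1}=U\phi_n+F_n$. Here $F_n$ is the rescaled value at $t_{n+1}$ of the solution with source $f$ and zero value at $t_n$. By \eqref{energy} and $\ell\le\sigma$,
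\[
\sum_{n\in\Z}4^{n\omega}\|F_n\|_H^2\le C\int_{-\infty}^0\ell^{-2\omega}\|tf\|_t^2\frac{dt}{|t|}\le C|\sigma^\kappa f|_2^2 .
\]
The operators $2^{-\omega}e^{i\theta}-U$, $\theta\in\R$, have uniformly bounded inverses. By Fourier series in $n$ and Plancherel's theorem, the recurrence has a unique solution with $\sum4^{n\omega}\|\phi_n\|_H^2\le C\|f\|_{\cY}^2$.

Solving the Cauchy problem on each $[t_n,t_{n+1}]$ gives a solution $\phi$ for all $t<0$. By \eqref{energy} and \eqref{TH}, rescaled to each interval,
\[
\int_{-\infty}^0\ell^{-2\omega}\Big(\|\phi\|_t^2+\big\|t(\sigma/\ell)^{\kappa/2}\cT\phi\big\|_t^2\Big)\frac{dt}{|t|}\le C\|f\|_{\cY}^2 .
\]
Since $\ell\le\sigma$ and $\kappa>\frac12$, this implies
\begin{equation}\label{L2}
|\phi|_2+\big|(\ell/\sigma)^{1/4}\sigma^\kappa\cT\phi\big|_2\le C\|f\|_{\cY}.
\end{equation}

\step{3}{Regularity.}
Let $|\cdot|_{k,p}$ be the norm $|\cdot|_p$ restricted to the shell $\{2^{-k-1}<\sigma\le2^{-k}\}$. After scaling, each shell is covered by a fixed number of backward cylinders. On these, $\partial_t+\cL$ is uniformly parabolic, with a Lipschitz leading coefficient and bounded lower order coefficients, up to $t=0$. For $p\in\{\frac32,2,4,8\}$, Lemma \ref{Lp} gives
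\begin{equation}\label{local}
|\sigma^\kappa\phi_t|_{k,p}+\sum_{j\le4}|\sigma^j\na^j\phi|_{k,p}\le C\sum_{|i-k|\le1}\Big(|\sigma^\kappa(f-\cT\phi)|_{i,p}+|\phi|_{i,2}\Big).
\end{equation}
By the embeddings in that lemma, the right side also bounds $|\sigma^j\na^j\phi|_{k,p^*}$ for $j\le2$, where $(p,p^*)=(\frac32,2)$, $(2,4)$ or $(4,8)$. For $p=8$ it bounds $\sigma^{j-\omega}|\na^j\phi|$ on the shell for $j\le3$.

As $\kappa>\frac32$, the function $(\sigma/\ell)^{3/2}$ is integrable on each shell. H\"older's inequality and \eqref{L2} therefore give
\[
\sum_k|\sigma^\kappa\cT\phi|_{k,3/2}^2\le C\|f\|_{\cY}^2 .
\]
By \eqref{local} with $p=\frac32$, we control $|\sigma^j\na^j\phi|_2$ for $j\le2$. By \eqref{coef} and \eqref{Pbound}, we then control $|\sigma^\kappa\cT\phi|_2$. Repeating these two steps with $p=2,4,8$, we obtain $\|\phi\|_{\cX}\le C\|f\|_{\cY}$.
\end{proof}

We now pass to the torus. Let $\theta_0$ be a smooth radial cutoff, supported in $|x|\le\frac13$ and equal to $1$ for $|x|\le\frac14$. Put
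\[
\theta_j(x)=\theta_0(2^jx),\qquad \bar q=\theta_0q_* .
\]
The field $G(\bar q)$ is radial and compactly supported in the unit cell. It is thus a periodic gradient, and
\begin{equation}\label{radial}
\PP G(\bar q)=0\quad\text{on }\T^d .
\end{equation}
This holds for the full system as well as for the limit system. Let $\cP=\partial_t+\bar\cL+\bar\cT$ be the linearization of the limit system at $\bar q$ on $\T^d$. It has the form \eqref{ops}--\eqref{coef}, with $\bar q$ and $\bar\cG$ in place of $q_*$ and $\cG$.

We write $\iota(T)$ for quantities that tend to zero with $T$. By dominated convergence,
\begin{equation}\label{small}
|\sigma^{\omega+1/2}|_*\le\iota(T)\ \text{ on }\T^d\times(-T,0),\qquad
|\sigma^\omega\mathbf 1_{|x|\ge1/100}|_*\le\iota(T)\ \text{ on }\R^d\times(-T,0).
\end{equation}

\begin{proposition}\label{torus}
For small $T$, the operator $\cP$ has a right inverse $\mathcal S:\cY\to\cX$ on $\T^d\times(-T,0)$, with norm bounded independently of $T$.
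\end{proposition}

\begin{proof}
Let $\|f\|_{\cY}\le1$. Let $\phi_1$ be the solution of $\cP_*\phi_1=\theta_2f$ given by Proposition \ref{whole}, with the source extended by zero. Let $\phi_2$ solve the uniformly parabolic periodic problem
\[
\partial_t\phi_2+\tfrac12e^{2(1-\theta_4)\bar q}\Delta^2\phi_2=(1-\theta_2)f,\qquad \phi_2(-T)=0 .
\]
Extend $\phi_2$ and its source by zero to earlier times. Lemma \ref{Lp} then bounds $\phi_2$ in $W^{4,1}_8$, and $\na^j\phi_2$ in $L^\infty$ for $j\le3$, independently of $T$. Put
\[
\phi=\theta_1\phi_1+(1-\theta_3)\phi_2 .
\]
Then $\|\phi\|_{\cX}\le C$. We claim that $\|\cP\phi-f\|_{\cY}\le\iota(T)$.

The local terms in $\cP\phi-f$ contain at most three derivatives of $\phi_1,\phi_2$ and vanish for $|x|<1/100$. They are small by \eqref{small}. The same holds for $\bar\cG((1-\theta_3)\phi_2)$, and hence for $\bar\cT((1-\theta_3)\phi_2)$ by \eqref{Pbound}.

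It remains to estimate $\bar\cT(\theta_1\phi_1)-\theta_1\cT\phi_1$. Let $F=\cG\phi_1$, so that $|F|\le C\sigma^{2\beta-3+\omega}$. The fields $\bar\cG(\theta_1\phi_1)-\theta_2F$ on $\T^d$ and $(1-\theta_2)F$ on $\R^d$ obey the same bound and vanish for $|x|<1/100$. Their contributions are small by \eqref{Pbound} and \eqref{small}. What is left is a constant multiple of
\[
\na\bar q\cdot\big(\PP_{\T^d}-\theta_1\PP_{\R^d}\big)(\theta_2F).
\]
On fields supported in $\operatorname{supp}\theta_2$, the operator in parentheses has a bounded kernel. Since $2\beta-3+\omega>-2\ge-d$, the $L^1$ norm of $\theta_2F$ is bounded uniformly in time. So this term is $O(\sigma^{-1})$, and it is small in $\cY$ by \eqref{small}.

This proves the claim. The map $f\mapsto\phi$ is linear, and a Neumann series gives $\mathcal S$.
\end{proof}

\section{Finite time blow-up in 2D and 3D}

We can now prove the main result.

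\begin{theorem}\label{main}
Let $d=2$ or $3$, $0<\rho_1<\rho_2$ and $\Pe,\Ca,\Ma>0$, and let $\eta,f_0$ satisfy \eqref{hyp}. Let $(\beta,V)$ be any of the profiles in Theorem \ref{profiles}. Then there are $c_0\in C^\infty(\T^d)$ with $c_0>c_*$, a time $T^*<\infty$ and constants $K,K'>0$ with the following properties. System \eqref{LLG} has a smooth solution on $[0,T^*)$, the pair $(c,u)$ is unique, and with $\ell=K(T^*-t)^{1/(4-2\beta)}$:
\begin{enumerate}
\item[(i)] $\rho(x,t)\simeq(|x|+\ell)^{-2\beta}$, and $\ell^{2\beta}\rho(\ell y,t)\to K'V(y)^{-2}$ in $C^3_{\rm loc}(\R^d)$ as $t\to T^*$;
\item[(ii)] $\displaystyle\liminf_{t\to T^*}\ell^{3-2\beta}\|u(t)\|_{L^\infty}>0$;
\item[(iii)] $\displaystyle\sup_{t<T^*}\|c(t)\|_{C^1}<\infty$.
\end{enumerate}
If one of the two densities and all other coefficients are fixed, and $\rho_2/\rho_1$ is large enough, then $c_0$ can be chosen with $0<c_0<1$.
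\end{theorem}

\begin{proof}
\step{1}{Construction of the solution.}
Let $\mathcal E(q)$ denote the left side of \eqref{q}, with $w=w(q)$ determined by \eqref{w}. We look for $q=\bar q+\phi$ on $\T^d\times(-T,0)$ as a fixed point
\[
\phi=\mathcal S\mathcal N(\phi),\qquad \mathcal N(\phi)=\cP\phi-\mathcal E(\bar q+\phi),
\]
in the ball $\|\phi\|_{\cX}\le R\le1$. A fixed point satisfies $\mathcal E(q)=0$. For small $T$ we have $\sigma\le1$, so in this ball
\[
\sigma^j|\na^j\phi|\le R\sigma^\omega\le R\quad(j\le3),\qquad e^q\simeq\sigma^\beta .
\]

Consider first the local expressions
\[
\sigma^\kappa e^{2q}\na\cdot\big(a(\na\Xi+4\Xi\na q)\big),\qquad \sigma^{3-2\beta}G(q),\qquad \sigma\tilde a\na q .
\]
Each is a smooth function of $(\sigma^j\na^j\phi)_{j\le3}$, with bounds uniform in $(x,t)$, except that the first also depends affinely on $\sigma^4\Delta^2\phi$. They differ from the corresponding expressions of the limit system by two kinds of terms. Terms containing $a-1$, $\tilde a-1$ or a derivative of $a$ carry a factor $\ve\sigma^{2\beta}$. Terms containing $b$ carry a factor $\sigma^2$ and at most two derivatives of $q$, so they are handled by \eqref{small}.

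Next, by \eqref{radial}, equation \eqref{w} can be written as
\[
(1-\vartheta)w-\vartheta\PP\big((a-1)w\big)=-2\PP\big(G(q)-G(\bar q)\big).
\]
For small $\ve$ we solve it by a Neumann series in the norm $|\sigma^{3-2\beta}\cdot|_*$, using \eqref{Pbound}. The inverse of the operator on the left is $(1-\vartheta)^{-1}I+O(\ve)$. It is Lipschitz in $\phi\in L^\infty$ with constant $O(\ve)$. In particular $w(\bar q)=0$ and $|\sigma^{3-2\beta}w(q)|_*\le C\|\phi\|_{\cX}$.

The operator $\cP$ is the linear part of the limit system at $\bar q$. Taylor's formula and the preceding remarks therefore give
\begin{equation}\label{lip}
\|\mathcal N(\phi)-\mathcal N(\phi')\|_{\cY}\le C\big(R+\ve+\iota(T)\big)\|\phi-\phi'\|_{\cX}.
\end{equation}
The function $\bar q$ solves the limit system for $|x|<\frac14$, and leaves a bounded error elsewhere. Also $|\sigma^{2\beta}|_*\le C$, since $2\beta>\omega$. Hence
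\begin{equation}\label{res}
\|\mathcal N(0)\|_{\cY}\le C\ve+\iota(T).
\end{equation}
Choose $R$ small, and then $\ve$ and $T$ small. By Proposition \ref{torus}, the map $\mathcal S\mathcal N$ is a contraction of the ball.

By Proposition \ref{unique}, the resulting solution is smooth for $-T<t<0$, and it is the only smooth solution with its value at $t=-T/2$. We take this value as the initial datum and return to \eqref{LLG} by Proposition \ref{reduce}.

\step{2}{Behavior at the singular time.}
We have $\rho=(\alpha\ve)^{-1}e^{-2\bar q-2\phi}$ and $\sigma^j|\na^j\phi|\le\sigma^\omega$ for $j\le3$. This gives (i). Moreover
\[
|\na c|=2\ve e^{2q}|\na q|\le C\sigma^{2\beta-1},
\]
and $\beta>\frac12$. This gives (iii).

For (ii), choose $r_1>0$ at which the function $\Psi$ of the profile has $\Psi'(r_1)\ne0$. Average the normal component of $a^{-1}u$ over the sphere $|x|=r_1\ell$. The divergence free field $w$ does not contribute. By \eqref{u} and the $C^3$ convergence in (i), the average is
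\[
-\ell^{2\beta-3}\big(V(r_1)^{-2}\Psi'(r_1)+o(1)\big).
\]
Since $a\simeq1$, this proves (ii).

\step{3}{Data in the physical range.}
Let $\rho_2\to\infty$ with $\rho_1$ fixed, or $\rho_1\to0$ with $\rho_2$ fixed. In both cases $c_*\to0$, the functions $a,b$ converge in every $C^k([0,1])$, and $\vartheta$ converges to some $\vartheta_\infty\in[0,1)$. Carry out Step 1 with the operator $\cP$ that belongs to $\vartheta_\infty$. This adds $C|\vartheta-\vartheta_\infty|$ to the Lipschitz constant in \eqref{lip}, and does not change \eqref{res}.

So $R$, $\ve$ and $T$ can be fixed once and for all when $\rho_2/\rho_1$ is large, with $\ve e^{2q}<1$. Then $\ve e^{2q(\cdot,-T/2)}$ has a positive lower bound independent of the densities. As soon as $|c_*|$ is smaller than this bound, $c_0=c_*+\ve e^{2q(\cdot,-T/2)}$ takes values in $(0,1)$.
\end{proof}

\noindent\emph{Remark.} The construction uses $\eta$ and $f_0$ only near $c_*$. It therefore covers the linear law $\eta=\eta_1c+\eta_2(1-c)$, $\eta_1,\eta_2>0$, whenever $\eta(c_*)>0$. This holds if $\eta_2\ge\eta_1$, and also if $\rho_2/\rho_1$ is large.

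\section{A blow-up criterion in 2D}

In this section we show that in dimension two there is no singularity that leaves the density bounded above and below. The proof adapts the energy argument of \cite{WZ}.

\begin{theorem}\label{criterion}
Let $d=2$ and $\rho_1<\rho_2$. Consider a smooth solution of \eqref{LLG} on $[0,T)$, with $T<\infty$. If $\rho$ and $1/\rho$ are bounded on $\T^2\times[0,T)$, then $(c,u)$ extends smoothly to $\T^2\times[0,T]$.
\end{theorem}

\begin{proof}
Take $\ve=1$ in Proposition \ref{reduce}, so that $q$ is bounded. Testing $(v^{-2})_t=\na\cdot(\mathcal M\na\Psi)$ with $\Psi$ gives
\[
\na v\in L^\infty_tL^2_x,\qquad \na(v^3\Delta v)\in L^2_tL^2_x .
\]
The identity $\int v^3|\Delta v|^2=-\int\na(v^3\Delta v)\cdot\na v$ gives $\Delta v\in L^4_tL^2_x$. By Ladyzhenskaya's inequality,
\[
\|\na\Delta v\|_{L^2}\le C\|\na(v^3\Delta v)\|_{L^2}+C\|\Delta v\|_{L^2}\|\na\Delta v\|_{L^2}^{1/2}.
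\]
So $v\in L^2_tH^3_x$, and Agmon's inequality gives $\int_0^T\|\na q\|_{L^\infty}^4dt<\infty$.

Write \eqref{q} as $q_t+\frac12ae^{2q}\Delta^2q=h$. Then
\[
|h|\le C\Big(1+|w||\na q|+|\na q||\na^3q|+|\na^2q|^2+|\na q|^4\Big).
\]
The energy estimate for \eqref{darcy} gives $\|w\|_{L^2}\le C\|G(q)\|_{L^2}$. By the Gagliardo--Nirenberg inequalities,
\[
\|h\|_{L^2}\le C\|\na q\|_{L^\infty}\|\na^3q\|_{L^2}+C(1+\|\na q\|_{L^\infty}^2)(1+\|\Delta q\|_{L^2}).
\]
Testing with $\Delta^2q$, we obtain
\[
\frac d{dt}\|\Delta q\|_{L^2}^2+C^{-1}\|\Delta^2q\|_{L^2}^2\le C(1+\|\na q\|_{L^\infty}^4)(1+\|\Delta q\|_{L^2}^2).
\]
Hence $q\in L^\infty_tH^2_x$ and $q_t\in L^2_tL^2_x$, so $q$ is uniformly continuous on $\T^2\times[0,T)$.

The $L^p$ estimates for \eqref{darcy} now hold uniformly in time. They give
\[
\|h\|_{L^8}\le C+C\sum_{j=1}^3\|\na^jq\|_{L^{32/j}}^{4/j}.
\]
Split $q$ into a mollification and a uniformly small remainder, and apply the Gagliardo--Nirenberg inequality to the remainder. For every $\delta>0$ this gives $\|h\|_{L^8}\le\delta\|\na^4q\|_{L^8}+C_\delta$. By Lemma \ref{Lp}, $q\in W^{4,1}_8(\T^2\times(0,T))$. Proposition \ref{unique} completes the proof.
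\end{proof}

\section{Appendix}

We first recall two classical results. The first is the boundedness of singular integrals with Muckenhoupt weights \cite{CF}. The weights below belong to $A_p$ uniformly in $\ell$.

\begin{lemma}\label{CZ}
Let $1<p<\infty$ and $-d<e<d(p-1)$. On $\R^d$ and on $\T^d$, the projection $\PP$ is bounded on $L^p((|x|+\ell)^edx)$, uniformly in $\ell>0$.
\end{lemma}

The second is the $L^p$ theory of parabolic equations \cite{S}.

\begin{lemma}\label{Lp}
Let $L=\partial_t+A\Delta^2+\sum_{j\le3}b_j\cdot\na^j$. Assume that $A$ is uniformly continuous and lies between two positive constants, and that the $b_j$ are bounded. Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] On $\T^d\times(0,T)$, the problem $L\phi=f\in L^p$, $\phi(0)=0$, has a unique solution in $W^{4,1}_p$. It satisfies $\|\phi\|_{W^{4,1}_p}\le C\|f\|_{L^p}$, with $C$ uniform for bounded $T$.
\item[(b)] If $Q'\subset Q''$ are concentric backward cylinders of different radii with the same final time, then
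\[
\|\phi\|_{W^{4,1}_p(Q')}\le C\big(\|L\phi\|_{L^p(Q'')}+\|\phi\|_{L^2(Q'')}\big).
\]
\item[(c)] On a cylinder, the $W^{4,1}_p$ norm controls $\na^j\phi$ in $L^{p^*}$ for $j\le2$, provided $\frac1{p^*}>\frac1p-\frac2{d+4}$. If $p>d+4$, it controls a H\"older norm of $\na^j\phi$ for $j\le3$.
\end{enumerate}
\end{lemma}

Finally we prove the transversality used in Section 3.

\begin{lemma}\label{mellin}
Equation \eqref{lin} has two real solutions $(x,\delta)$ such that $(\zeta\partial_\zeta)^j(x-\delta)=O(\zeta^{-3})$ as $\zeta\to\infty$, for all $j\ge0$. In the expansion \eqref{frob}, the first has $\delta=0$ and $A_0\ne0$. The second has $\delta\ne0$, $A_0=0$ and $A_1\ne0$.
\end{lemma}

\begin{proof}
Let
\[
\Theta(s)=\Big(\frac2{27}\Big)^{s/3}\prod_{j=0}^2\Gamma\Big(\frac{s_j-s}3\Big).
\]
Then $Q(s)\Theta(s)=-2\Theta(s-3)$. The function $\Theta$ has no zeros and decays exponentially on vertical lines. Its poles are the points $s_j+3k$, $k\ge0$. They are simple and have real part at least $-1$. For a function $\chi$ of period $3$, put
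\[
I_e(\zeta)=\frac1{2\pi i}\int_{\mathrm{Re}\,s=e}\chi(s)\Theta(s)\zeta^s\,ds .
\]
The recurrence for $\Theta$ gives $Q(\zeta\partial_\zeta)I_{-2}=-2\zeta^3I_{-5}$.

For $\chi=1$ we have $I_{-5}=I_{-2}$, so $x=I_{-2}$ solves \eqref{lin} with $\delta=0$. Moving the contour to the left shows that it decays rapidly, with all derivatives. Moving it to the right produces the expansion \eqref{frob}. The pole at $s_0$ gives $A_0\ne0$.

Next take
\[
\chi(s)=\cot\frac{\pi s}3-\cot\frac{\pi s_0}3 ,
\]
which is well defined because $s_0\in\{1,2\}$. This function has poles at the multiples of $3$, with residue $3/\pi$. Hence $I_{-5}=I_{-2}-\frac3\pi\Theta(-3)\zeta^{-3}$. Put
\[
\delta=\frac3\pi\Theta(0)>0,\qquad x=I_{-2}+\delta .
\]
Since $Q(0)\Theta(0)=-2\Theta(-3)$, the pair $(x,\delta)$ solves \eqref{lin}. The formula for $I_{-5}$ gives the stated decay.

Now move the contour to the right. The residue at $0$ cancels the constant $\delta$. There is no pole at $s_0$, because $\chi(s_0)=0$. So $A_0=0$. The cotangent of a nonreal number is nonreal, so $\chi(s_1)\ne0$ and $A_1\ne0$. Both solutions are real, since $\chi\Theta$ is real on the real axis.
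\end{proof}

\end{document}
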